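\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Onot}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\title{An Elementary Proof of the Sample Paths Estimate for Fast-Slow Systems driven by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eichinger, Kuehn and Neam\c{t}u on the concentration of sample paths near a stable slow manifold under additive fractional noise with Hurst parameter $H>\frac12$. The probabilistic part rests on one fact: an exponential change of measure shifts the mean of a finite Gaussian vector. The variance is controlled by a substitution in a double integral. No Malliavin calculus, Gaussian comparison theorem or long-time analysis is required. The resulting bound has the same exponent as the original one, and its prefactor is linear rather than quadratic in the ratio of the width of the neighborhood to the noise intensity.
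\end{abstract}

\section{Introduction}

A stable slow manifold attracts nearby solutions of a fast-slow system. When noise is added, one wants to know how wide a neighborhood of the manifold has to be in order to contain a whole sample path. For Brownian motion, Berglund and Gentz answered this question with martingale inequalities~\cite{BG}. Models with memory lead instead to equations such as
\begin{equation}\label{sde}
\diff x_t=\frac1\eps f(x_t,t,\eps)\,\diff t+\frac{\sigma}{\eps^H}F(t)\,\diff W^H_t ,
\end{equation}
where $W^H$ is a fractional Brownian motion (fBm) with $H\in(\frac12,1)$, which is not a semi-martingale.

Eichinger, Kuehn and Neam\c{t}u showed that the Brownian estimate nevertheless persists. Let $\xi$ solve the linearization of~\eqref{sde} at the slow manifold, with drift coefficient $a(t)/\eps<0$ and $\xi_0=0$. Put $\alpha(t)=\int_0^ta(r)\,\diff r$, and let $\zeta$ be the slow manifold of the rescaled variance $\var(\xi_t)/\sigma^2$. Their main theorem~\cite[Theorem~3.5]{EKN} states that, for small $\eps$ and all $h>0$,
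\begin{equation}\label{ekn}
\p\Big(\sup_{0\le r<t}\frac{|\xi_r|}{\sqrt{\zeta(r)}}\ge h\Big)
\le 2e\Big\lceil\frac{|\alpha(t)|}{\eps}\frac{h^2}{\sigma^2}(1+\Onot(\eps))\Big\rceil\exp\Big(-\frac{h^2}{2\sigma^2}\Big).
\end{equation}
A perturbation argument transfers this to the nonlinear equation~\cite[Theorem~3.8]{EKN}. The proof of~\eqref{ekn} depends on a hitting time inequality which Decreusefond and Nualart obtained by Malliavin calculus~\cite{DN}. A second approach in~\cite{EKN} uses an inequality of Piterbarg~\cite[Theorem~D.4]{P}. Berglund and Blessing extended that approach to all $H\in(0,1)$, with a smaller constant in the exponent~\cite{BB}.\medskip

Our aim is to prove~\eqref{ekn} directly from the covariance of fBm. Although the exponential $\exp(X_r-\frac12\var X_r)$ of a Gaussian process need not be a martingale, it is always a probability density, and under it the process is shifted by its covariance with $X_r$. For positively correlated increments this shift grows with $r$. That monotonicity is enough to run Doob's first passage argument. The proof also replaces the factor $h^2/\sigma^2$ inside the ceiling by $h/\sigma$ and removes the $\Onot(\eps)$-term.

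Several ingredients are borrowed. The integrating factor and the treatment of the nonlinearity are those of~\cite{BG,EKN}. Newman and Wright~\cite{NW} observed that Doob's argument needs the submartingale inequality only on increasing events. Covering a curved boundary by lines with geometrically spaced slopes goes back to Darling and Robbins~\cite{DR}; see also~\cite{HRMS}. Finally, we claim no novelty for the statement of Lemma~\ref{line}. It is a close relative of~\cite[Proposition~3.5]{DN}, and it can also be deduced from the Brownian case by Slepian's inequality, a standard device for fBm (see e.g.~\cite{BDM}). The point here is that it has a proof of a few lines which needs none of these results.\medskip

Section~\ref{sec:background} contains the two Gaussian estimates. In Section~\ref{sec:1d} we bound the variance, prove~\eqref{ekn}, compare the argument with the earlier ones and treat the nonlinear equation. Section~\ref{sec:outlook} indicates the limits of the method.

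\section{Background}\label{sec:background}

\subsection{Fractional Brownian Motion}

Throughout, $H\in(\frac12,1)$ and $\phi(s):=H(2H-1)|s|^{2H-2}$. The fBm $W^H$ is the continuous centered Gaussian process with covariance $\int_0^r\int_0^s\phi(u-v)\,\diff u\,\diff v$. For a deterministic $g\in\mathcal C^1$, the Wiener integral $X_r=\int_0^rg(u)\,\diff W^H_u$ is again a continuous centered Gaussian process, and
\begin{equation}\label{cov}
\e[X_rX_s]=\int_0^r\int_0^sg(u)g(v)\phi(u-v)\,\diff u\,\diff v ,
\end{equation}
see~\cite{BHOZ}. We need nothing else about fBm.

\subsection{Two Estimates for Gaussian Processes}

In this subsection, $(X_r)_{0\le r\le t}$ is a continuous centered Gaussian process with continuous covariance $R(r,s)=\e[X_rX_s]$ and variance $V(r)=R(r,r)$. We assume that
\begin{equation}\label{mono}
R(q,r)\le R(q,s)\qquad\text{whenever }q\le r\le s .
\end{equation}
By~\eqref{cov}, this holds for every Wiener integral with $g\ge0$.

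\begin{lem}\label{line}
For all $\theta,c\in\R$,
\[
\p\Big(\max_{0\le r\le t}\big(\theta X_r-\tfrac12\theta^2V(r)\big)\ge c\Big)\le e^{-c}.
\]
\end{lem}

\begin{proof}
Since $\theta X$ also satisfies~\eqref{mono}, we may take $\theta=1$. Fix times $r_1<\dots<r_n$ and set
\[
Z_k:=\exp\big(X_{r_k}-\tfrac12V(r_k)\big),\qquad A_k:=\Big\{\max_{j\le k}Z_j>e^c\Big\}.
\]
For any linear combination $Y=\sum_jb_jX_{r_j}$ we have $\e[Z_me^Y]=\e[e^Y]\exp\big(\sum_jb_jR(r_j,r_m)\big)$. Thus weighting $\p$ by the density $Z_m$ shifts the vector $(X_{r_j})_j$ by $(R(r_j,r_m))_j$. In particular,
\[
\e[Z_m\ind_{A_k}]=\p\Big(\max_{j\le k}\big(X_{r_j}+R(r_j,r_m)-\tfrac12V(r_j)\big)>c\Big).
\]
By~\eqref{mono}, this is at least as large for $m=k+1$ as for $m=k$. Moreover, $Z_{k+1}>e^c$ on $A_{k+1}\setminus A_k$. Hence
\[
\e[Z_{k+1}\ind_{A_{k+1}}]\ge\e[Z_k\ind_{A_k}]+e^c\,\p(A_{k+1}\setminus A_k).
\]
Starting from $\e[Z_1\ind_{A_1}]\ge e^c\,\p(A_1)$ and summing over $k$, we get $e^c\,\p(A_n)\le\e[Z_n]=1$. Along the dyadic grids of $[0,t]$, the events $A_n$ increase to $\{\max_r(X_r-\frac12V(r))>c\}$. Applying the resulting bound to $c'<c$ and letting $c'\uparrow c$ gives the claim.
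\end{proof}

Next we pass from straight lines to a square root boundary.

\begin{lem}\label{root}
Let $\lambda,\ell,s_0>0$ and suppose that $V(r)\le s_0^2e^{2\ell}$ on $[0,t]$. Then
\[
\p\Big(|X_r|\ge\lambda\max\big\{s_0,\sqrt{V(r)}\big\}\text{ for some }r\in[0,t]\Big)
\le2e\Big\lceil\frac{\lambda\ell}{\sqrt2}\Big\rceil e^{-\lambda^2/2}.
\]
\end{lem}

\begin{proof}
Put $N:=\lceil\lambda\ell/\sqrt2\rceil$ and $s_k:=s_0e^{\sqrt2k/\lambda}$, so that $s_N\ge s_0e^\ell$. Suppose that $|X_r|\ge\lambda s$, where $s=\max\{s_0,\sqrt{V(r)}\}$. Choose $k\in\{1,\dots,N\}$ with $s_{k-1}\le s\le s_k$. Then $0\le1-s/s_k\le\sqrt2/\lambda$, and $\theta_k:=\lambda/s_k$ satisfies
\[
\theta_k|X_r|-\frac{\theta_k^2}2V(r)\ge\lambda^2\frac s{s_k}-\frac{\lambda^2}2\frac{s^2}{s_k^2}
=\frac{\lambda^2}2-\frac{\lambda^2}2\Big(1-\frac s{s_k}\Big)^2\ge\frac{\lambda^2}2-1 .
\]
Now apply Lemma~\ref{line} with $c=\lambda^2/2-1$ to the $2N$ values $\theta=\pm\theta_k$ and add the bounds.
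\end{proof}

\section{The One-Dimensional Case}\label{sec:1d}

We study~\eqref{sde} on $I=[0,T]$ or $I=[0,\infty)$, in the setting of~\cite[Assumption~3.1]{EKN}.

\begin{ass}\label{ass}\leavevmode
\begin{enumerate}
\item[1)] \emph{Regularity:} $f$ is $\mathcal C^2$, and $F$ is $\mathcal C^1$ and positive. For $t\in I$, both functions and their derivatives up to these orders are bounded by $M$.
\item[2)] \emph{Critical manifold:} $f(x^*(t),t,0)=0$ along a continuous curve $x^*$.
\item[3)] \emph{Stability:} $a(t):=\partial_xf(x^*(t),t,0)\le-a_0$ for a constant $a_0>0$.
\end{enumerate}
\end{ass}

The implicit function theorem gives $|\dot x^*|\le M/a_0$. Consequently, for some $L$ we have on $I$
\begin{equation}\label{coeff}
a_0\le-a\le M,\qquad0<F\le M,\qquad a\text{ and }F\text{ are $L$-Lipschitz}.
\end{equation}
The linear theory uses no other property of $a$. The letter $C$ denotes positive constants which depend only on $a_0,M,L,F(0)$ and $H$.

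\subsection{The Linearized System}\label{sec:lin}

Consider
\begin{equation}\label{lin}
\diff\xi_t=\frac1\eps a(t)\xi_t\,\diff t+\frac\sigma{\eps^H}F(t)\,\diff W^H_t,\qquad\xi_0=0 .
\end{equation}
With $\Lambda(t):=|\alpha(t)|/\eps$, the solution is
\begin{equation}\label{X}
\xi_t=\sigma e^{-\Lambda(t)}X_t,\qquad X_t:=\frac1{\eps^H}\int_0^te^{\Lambda(u)}F(u)\,\diff W^H_u .
\end{equation}
The integrand is positive, so $X$ satisfies~\eqref{mono} and $V(t)=\var(X_t)$ is increasing. The rescaled variance of $\xi$ and its critical manifold are
\[
w(t):=\frac{\var(\xi_t)}{\sigma^2}=e^{-2\Lambda(t)}V(t),\qquad
w^*(t):=H\Gamma(2H)\frac{F(t)^2}{|a(t)|^{2H}} .
\]
Part (a) of the next proposition enters the exit estimate, while part (b) describes the shape of the neighborhood.

\begin{prop}\label{variance}
For all $\eps>0$ and $t\in I$,
\begin{enumerate}
\item[(a)] $V(t)\le w^*(0)\big(e^{(2+C\eps)\Lambda(t)}-1\big)$,
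\item[(b)] $w^*(t)\big(1-3e^{-\Lambda(t)/2}\big)-C\eps\le w(t)\le w^*(t)+C\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda(t)$. In formula~\eqref{cov} for $V(t)$, substitute $p=\Lambda-\Lambda(u)$ and $q=\Lambda-\Lambda(v)$. By the mean value theorem, $|u-v|=\eps|p-q|/|a(z)|$ for some $z$ between $u$ and $v$. The powers of $\eps$ cancel, and we obtain $w(t)=\int_{[0,\Lambda]^2}G(u,v,z)\,\diff\mu(p,q)$, where
\[
G(u,v,z):=H\Gamma(2H)\frac{F(u)F(v)|a(z)|^{2-2H}}{a(u)a(v)},\qquad
\diff\mu:=\frac{e^{-p-q}\phi(p-q)}{H\Gamma(2H)}\,\diff p\,\diff q .
\]
By~\eqref{coeff}, $G$ is Lipschitz on $I^3$, and $G(r,r,r)=w^*(r)$. In the variables $m=\min\{p,q\}$ and $y=|p-q|$, the measure $\mu$ on $(0,\infty)^2$ becomes the product of probability measures
\[
2e^{-2m}\,\diff m\cdot\frac{y^{2H-2}e^{-y}}{\Gamma(2H-1)}\,\diff y .
\]

(a) Since $u,v,z\le t\le\eps\Lambda/a_0$, we have $G\le w^*(0)e^{C\eps\Lambda}$. Also $\mu([0,\Lambda]^2)\le\mu(m\le\Lambda)=1-e^{-2\Lambda}$. Therefore $V(t)\le w^*(0)e^{C\eps\Lambda}(e^{2\Lambda}-1)$, which implies (a).

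(b) The points $u,v,z$ lie within $\eps(p+q)/a_0$ of $t$, and $\int(p+q)\,\diff\mu=2H$. Hence
\[
\big|w(t)-w^*(t)\,\mu([0,\Lambda]^2)\big|\le C\eps .
\]
Finally, $1-\mu([0,\Lambda]^2)=\mu(m+y>\Lambda)\le3e^{-\Lambda/2}$, because $\int e^{(m+y)/2}\,\diff\mu=\frac43\,2^{2H-1}\le3$.
\end{proof}

We work with neighborhoods $\{(x,t):|x|<h\sqrt{\zeta(t)}\}$. Call a continuous function $\zeta$ \emph{admissible} if
\begin{equation}\label{adm}
\zeta(r)\ge w(r)\qquad\text{and}\qquad\zeta(r)\ge\tfrac34w^*(0)e^{-2\Lambda(r)}\qquad\text{for all }r\in I .
\end{equation}
The slow manifold $\zeta$ of~\cite{EKN} is described there in two ways: as a solution of the differential equation for the variance, and as an upper bound for $w$ of the form $w^*+\Onot(\eps)$. Either description alone makes it admissible for small $\eps$.
\begin{enumerate}
\item[(A)] \emph{$\zeta$ solves the linear equation $\dot\zeta=2a\zeta/\eps+e^{-2\Lambda}\dot V$ satisfied by $w$, and $\zeta(0)=w^*(0)+\Onot(\eps)$.} Then $\zeta=w+\zeta(0)e^{-2\Lambda}$, and~\eqref{adm} is immediate.
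\item[(B)] \emph{$\zeta$ is continuous, $\zeta\ge w$, and $\zeta=w^*+\Onot(\eps)$ uniformly.} By Proposition~\ref{variance}(b), $\zeta=w^*+C\eps$ is an example. For $r\le\sqrt\eps$ we have $\zeta(r)=w^*(0)+\Onot(\sqrt\eps)$. For $r>\sqrt\eps$ we have $e^{2\Lambda(r)}\zeta(r)\ge V(\sqrt\eps)\ge w(\sqrt\eps)=w^*(0)+\Onot(\sqrt\eps)$, again by (b). This gives~\eqref{adm}.
\end{enumerate}

\begin{theorem}\label{main}
Under Assumption~\ref{ass} there is $\eps_0>0$, depending only on $a_0,M,L,F(0)$ and $H$, with the following property. For all $\eps\le\eps_0$, every admissible $\zeta$, all $\sigma,h>0$ and all $t\in I\setminus\{0\}$,
\begin{equation}\label{new}
\p\Big(\sup_{0\le r\le t}\frac{|\xi_r|}{\sqrt{\zeta(r)}}\ge h\Big)
\le2e\Big\lceil\frac{|\alpha(t)|}\eps\frac h\sigma\Big\rceil\exp\Big(-\frac{h^2}{2\sigma^2}\Big).
\end{equation}
In particular, \eqref{ekn} holds for all $h>0$, even without the $\Onot(\eps)$-term.
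\end{theorem}

\begin{proof}
Set $\lambda:=h/\sigma$ and $s_0^2:=\frac34w^*(0)$. On the event in~\eqref{new}, continuity gives an $r\in[0,t]$ with $|\xi_r|\ge h\sqrt{\zeta(r)}$. By~\eqref{X} and~\eqref{adm},
\[
|X_r|\ge\lambda e^{\Lambda(r)}\sqrt{\zeta(r)}\ge\lambda\max\big\{s_0,\sqrt{V(r)}\big\}.
\]
Choose $\eps_0$ such that $C\eps_0=0.1$ in Proposition~\ref{variance}(a). Bernoulli's inequality gives $\frac43(x-1)\le x^{4/3}$ for $x\ge1$, so on $[0,t]$
\[
V\le\tfrac43s_0^2\big(e^{2.1\Lambda(t)}-1\big)\le s_0^2e^{2.8\Lambda(t)}\le s_0^2e^{2\sqrt2\Lambda(t)} .
\]
Lemma~\ref{root} with $\ell=\sqrt2\Lambda(t)$ now yields~\eqref{new}.

For $\lambda\ge1$, \eqref{ekn} follows from $\lambda\le\lambda^2$. For $\lambda<1$, its right-hand side is at least $2\sqrt e>1$.
\end{proof}

\begin{rem}
We separate (A) from (B) because they differ in an initial layer. In case (A), formula~\eqref{cov} gives $\zeta(\eps s)\le M^2s^{2H}+\zeta(0)e^{-2a_0s}$. As $2H>1$, for a small fixed $s>0$ this stays a positive distance below $w^*(0)$ when $\eps\to0$. By Proposition~\ref{variance}(b), the relation $\zeta=w^*+\Onot(\eps)$ does hold in case (A) once $\Lambda(t)\ge2|\ln\eps|$. Theorem~\ref{main} covers both choices from time $0$ on.
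\end{rem}

\subsection{Comparison with the Earlier Proofs}

The proof of~\eqref{ekn} is now complete. Three parts of the argument in~\cite{EKN} have become unnecessary.
\begin{enumerate}
\item[1)] The hitting time inequality of~\cite{DN} is proved by taking Malliavin derivatives of the running maximum and of a regularized hitting time. The finite-dimensional computation in Lemma~\ref{line} takes its place.
\item[2)] That inequality assumes a differentiable covariance, non-degenerate increments and $\limsup_{t\to\infty}X_t=\infty$ almost surely. The last condition occupies the appendix of~\cite{EKN}. Here one only has to note that the integrand in~\eqref{X} is positive.
\item[3)] In~\cite{EKN}, the Fenichel--Tikhonov theorem is applied to a nonlocal equation for the variance, and a bound on $\dot\zeta$ is used on each cell of a time partition. Here the variance is handled by one substitution. The union bound in Lemma~\ref{root} runs over slopes instead of time intervals and needs no derivative of $\zeta$.
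\end{enumerate}
The approach through Piterbarg's inequality rests on Slepian's lemma and on mean-square H\"older estimates for $\xi$, and its published forms do not give~\eqref{ekn}. In~\cite[Theorem~3.7]{EKN} the prefactor contains an unspecified constant and the exponent loses a factor $1-\Onot(\eps)$. In~\cite{BB}, where $F=1$, the rescaled variance is bounded by $2w^*(1+\Onot(\eps))$, which halves the exponent.

\subsection{Back to the Original System}

Let $\bar x$ be the slow manifold of the deterministic equation, that is, a solution of $\eps\dot{\bar x}=f(\bar x,t,\eps)$ with $\bar x=x^*+\Onot(\eps)$ uniformly on $I$. The linearization along $\bar x$ has the coefficient
\[
\bar a(t):=\partial_xf(\bar x(t),t,\eps)=a(t)+\Onot(\eps),
\]
which is identified with $a$ in~\cite{EKN}. Since $f(x^*(t),t,0)=0$, we have $\dot{\bar x}=\Onot(1)$. For small $\eps$, the function $\bar a$ therefore satisfies~\eqref{coeff} with $a_0/2$ in place of $a_0$ and a Lipschitz constant independent of $\eps$. All of Section~\ref{sec:lin} thus applies to $\bar a$, and $\bar\alpha(t):=\int_0^t\bar a(r)\,\diff r=\alpha(t)(1+\Onot(\eps))$.

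\begin{theorem}\label{nonlinear}
Let $x$ solve~\eqref{sde} with $x_0=\bar x(0)$, let $\eps$ be sufficiently small and let $t\in I\setminus\{0\}$. Suppose that $\zeta$ is admissible for $\bar a$ and that $0<\zeta_-\le\zeta\le\zeta_+$ on $[0,t]$. If $h>0$ is so small that $\kappa:=1-M\zeta_+h/(a_0\sqrt{\zeta_-})>0$, then
\[
\p\Big(\sup_{0\le r\le t}\frac{|x_r-\bar x(r)|}{\sqrt{\zeta(r)}}\ge h\Big)
\le2e\Big\lceil\frac{|\bar\alpha(t)|}\eps\frac{\kappa h}\sigma\Big\rceil\exp\Big(-\frac{\kappa^2h^2}{2\sigma^2}\Big).
\]
The bound also holds with $\kappa^2h^2/\sigma^2$ in place of $\kappa h/\sigma$ inside the ceiling.
\end{theorem}

\begin{proof}
Put $\eta:=x-\bar x$ and let $\xi$ solve~\eqref{lin} with coefficient $\bar a$. The noise cancels in $D:=\eta-\xi$. By Taylor's formula,
\[
\eps\dot D=\bar aD+b,\qquad D_0=0,\qquad|b_r|\le\tfrac12M\eta_r^2 .
\]
On the event in question, let $\tau\le t$ be the first time with $|\eta_\tau|=h\sqrt{\zeta(\tau)}$. Then $\eta^2\le h^2\zeta_+$ on $[0,\tau]$, so
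\[
|D_\tau|\le\frac{Mh^2\zeta_+}{2\eps}\int_0^\tau e^{-a_0(\tau-r)/(2\eps)}\,\diff r\le\frac{Mh^2\zeta_+}{a_0}\le(1-\kappa)h\sqrt{\zeta(\tau)} .
\]
Hence $|\xi_\tau|\ge\kappa h\sqrt{\zeta(\tau)}$, and both claims follow from Theorem~\ref{main} at level $\kappa h$.
\end{proof}

For the choices (A) and (B), formed with $\bar a$, the bounds $\zeta_\pm$ can be taken independent of $\eps$. In case (B) this holds because $w^*$ is bounded above and away from zero on $[0,t]$. In case (A), the upper bound follows from Proposition~\ref{variance}(b). For the lower bound, use $\zeta\ge\zeta(0)e^{-8}$ where $\Lambda\le4$, and $\zeta\ge w\ge\frac12w^*-C\eps$ where $\Lambda\ge4$. Thus $\kappa=1-\Onot(h)$, and we recover~\cite[Theorem~3.8]{EKN}. The implied constant is uniform in $t$ if $\inf_IF>0$.

\section{Outlook}\label{sec:outlook}

Lemmas~\ref{line} and~\ref{root} use neither self-similarity nor stationarity of increments. They therefore apply to other Gaussian noises with positively correlated increments, for which only the variance has to be estimated anew. Positivity is also the limitation of the method. Condition~\eqref{mono} fails for fBm with $H<\frac12$, where the estimates of~\cite{BB} remain available. In higher dimensions, a constant symmetric linearization reduces to the scalar case by diagonalization, as in~\cite[Section~4]{EKN}. Complex eigenvalues produce integrands that change sign and would require a further idea.

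\end{document}
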